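\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[The uniform polynomial Wiener-Wintner theorem]{A short proof of
the uniform polynomial Wiener-Wintner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2006, N. Frantzikinakis showed that Lesigne's polynomial
Wiener-Wintner theorem for totally ergodic systems holds uniformly over
all polynomials of bounded degree. We give a short, self-contained
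proof. It consists of one compactness argument and one computation, that
of the conditional expectation of a quasi-eigenfunction on a totally
ergodic factor. It also gives the limit of the supremum of the averages
for every integrable function.
\end{abstract}

\maketitle

\section{Introduction}
Let $(X,\mathcal{X},\mu,T)$ be an ergodic measure preserving system, let
$f\in L^1(\mu)$, and write $e(t)=e^{2\pi i t}$. By the theorem of Wiener
and Wintner~\cite{W}, there is a single set of full measure on which the
averages
$$
\frac{1}{N}\sum_{n=1}^N e(n\alpha)\cdot f(T^nx)
$$
converge for all $\alpha\in\R$. When $f$ is orthogonal to the
eigenfunctions of $T$ the limit is zero, and Bourgain~\cite{B} observed
that the convergence is then uniform in $\alpha$.

Lesigne~\cite{L0}, \cite{L} replaced $n\alpha$ by an arbitrary element
of $\R_k[t]$, the space of real polynomials of degree at most $k$. The
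part of the eigenfunctions is then played by the quasi-eigenfunctions of
Abramov~\cite{A}. Write $Tg=g\circ T$ and $\Delta g=Tg\cdot\bar g$.

\begin{definition}
For an ergodic system and an integer $k\geq 0$, the group of
\emph{quasi-eigenfunctions of level $k$} is\footnote{For $k\geq 1$ this
agrees with the inductive definition in \cite{F} and \cite{L}, because a
constant $\Delta^kg$ is an eigenvalue, with eigenfunction
$\Delta^{k-1}g$. At level $0$ we allow all constants of modulus one.}
$$
\mathcal{E}_k(T)=\{g\in L^\infty(\mu)\colon |g|=1 \text{ and }
\Delta^kg \text{ is constant}\}.
$$
\end{definition}

A system is \emph{totally ergodic} if $T^r$ is ergodic for every
$r\in\N$. In the next theorem, the equivalence of $(i)$ and $(ii)$ is
due to Lesigne. The equivalence with $(iii)$ is the main result of
Frantzikinakis~\cite{F}, who also showed that ergodicity alone is not
enough when $k\geq 2$.

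\begin{theorem}[{\bf Lesigne~\cite{L}, Frantzikinakis~\cite{F}}]\label{T:main}
Suppose that $(X,\mathcal{X},\mu,T)$ is totally ergodic. For $k\in\N$
and $f\in L^1(\mu)$, each of the following statements implies the other
two.

(i) $f$ is orthogonal to $\mathcal{E}_k(T)$.

(ii) Almost every $x\in X$ satisfies
$$
\lim_{N\to\infty}\frac{1}{N}\sum_{n=1}^N\phi(P(n))\cdot f(T^nx)=0
\quad\text{for all }\phi\in C(\T),\ P\in\R_k[t].
$$

(iii) Almost every $x\in X$ satisfies
$$
\lim_{N\to\infty}\sup_{P\in\R_k[t]}
\Big|\frac{1}{N}\sum_{n=1}^N\phi(P(n))\cdot f(T^nx)\Big|=0
\quad\text{for all }\phi\in C(\T).
$$
\end{theorem}

The proof in \cite{F} is an induction on $k$ that starts from the linear
theorem and treats one leading coefficient at a time. Most coefficients
are handled by a second induction with van der Corput's inequality. The
remaining ones require two results of \cite{L}, namely the construction
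of a totally ergodic skew product and the description of its
quasi-eigenfunctions, followed by a passage to arithmetic progressions.
A further argument, with block averages and a finite cover, gives
uniformity in the leading coefficient. Fan's topological
version~\cite{Fan} follows the same plan. The uniform theorem for
nilsequences of Eisner and Zorin-Kranich~\cite{EZ} assumes orthogonality
to a Host-Kra factor, which is in general stronger than $(i)$.

We give a proof that treats all polynomials at once and needs none of
these steps. It uses only the pointwise and mean ergodic theorems, weak
compactness of probability measures, the ergodic decomposition, and the
Weierstrass approximation theorem. We do not assume that $T$ is
invertible or that the probability space is standard. The argument
gives the following formula, from which Theorem~\ref{T:main} follows in
a few lines.

\begin{theorem}\label{T:formula}
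Suppose that $(X,\mathcal{X},\mu,T)$ is totally ergodic, $k\in\N$, and
$f\in L^1(\mu)$. Then for a.e. $x\in X$,
\begin{equation}\label{E:formula}
\lim_{N\to\infty}\sup_{P\in\R_k[t]}
\Big|\frac{1}{N}\sum_{n=1}^N e(P(n))\cdot f(T^nx)\Big|
=\sup_{u\in\mathcal{E}_k(T)}\Big|\int fu\,d\mu\Big|.
\end{equation}
\end{theorem}

The idea is that all the sequences $e(P(n))$ are read off orbits of a
single map of $\T^{k+1}$. So a correlation of $f(T^nx)$ with such
sequences, even with $P$ depending on $N$, becomes in the limit a
correlation of $f$ with a quasi-eigenfunction $g$ of an ergodic
\emph{extension} of $X$. It remains to show that $\E(g|X)$ is a multiple
of a quasi-eigenfunction of $X$. This is Proposition~\ref{P:key}.

Both halves have precedents. The approach to Wiener-Wintner theorems
through joinings goes back to Furstenberg~\cite{Fu} and was used for
polynomials by Lesigne~\cite{L0}. Getting uniformity from empirical
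measures with a moving starting point is the classical argument for
uniquely ergodic systems. Proposition~\ref{P:key} is a variant of the
theorem of Hahn and Parry~\cite{HP} that quasi-discrete spectrum passes
to factors of totally ergodic systems. The closest earlier result is the
operator theoretic generalization of that theorem by Haase and
Moriakov~\cite[Section 5]{HM}. They assume that the product of a
quasi-eigenfunction and a function on the factor is constant whenever it
is periodic. Our extension need not be totally ergodic and need not have
this property, so we carry a periodic function through the induction.
The last lines of the proof of Proposition~\ref{P:key} are a form of
Lesigne's observation~\cite{L} that
$\mathcal{E}_k(T^s)=\mathcal{E}_k(T)$ for totally ergodic $T$.

Section 2 contains the complete proofs of both theorems. Section 3,
which is not needed for them, has two examples that show the limits of
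Proposition~\ref{P:key}.

\section{Proof of the uniform theorem}
Denote by $A_Nf(x)$ the supremum on the left side of \eqref{E:formula},
and by $c(f)$ the right side. The substance of Theorem~\ref{T:formula}
is the bound
\begin{equation}\label{E:upper}
\limsup_{N\to\infty}A_Nf(x)\leq c(f)\quad\text{for a.e. }x\in X.
\end{equation}
We first make a standard reduction.

\begin{proposition}\label{P:reduction}
In proving \eqref{E:upper} for totally ergodic systems, one may assume
that $X$ is a compact metric space, $\mu$ is a Borel measure, and $T$
and $f$ are continuous.
\end{proposition}
\begin{proof}
Let $f_l=f\cdot{\bf 1}_{\{|f|\leq l\}}$. If \eqref{E:upper} holds for
$f_l$, then the ergodic theorem for $|f-f_l|$ gives, almost everywhere,
$$
\limsup_{N\to\infty}A_Nf\leq c(f_l)+\norm{f-f_l}_{1}
\leq c(f)+2\norm{f-f_l}_{1}.
$$
Letting $l\to\infty$, we see that it is enough to treat $f$ with values
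in a closed disc $D$. The map $\theta(x)=(f(T^nx))_{n\geq 0}$ is then a
factor map onto the shift $T'$ on $D^{\{0,1,\ldots\}}$, equipped with
the image of $\mu$. This factor is totally ergodic, and
$f=f'\circ\theta$, where $f'$ is the zeroth coordinate. We have
$A_Nf=(A_Nf')\circ\theta$. Also $c(f')\leq c(f)$, because
$u\circ\theta\in\mathcal{E}_k(T)$ for $u\in\mathcal{E}_k(T')$. So
\eqref{E:upper} for $f'$ implies \eqref{E:upper} for $f$.
\end{proof}

In any system, write $\Delta_ng=T^ng\cdot\bar g$, so that
$\Delta_1=\Delta$. On the group of functions of modulus one, $T$ and the
$\Delta_n$ are commuting homomorphisms. Telescoping gives
\begin{equation}\label{E:cocycle}
\Delta_{nl}\,g=\prod_{j=0}^{l-1}T^{jn}\Delta_ng.
\end{equation}
In particular, for $k\geq 1$ every $\Delta_l$ maps $\mathcal{E}_k(T)$
into $\mathcal{E}_{k-1}(T)$. From $Tg=g\cdot\Delta g$ and Pascal's rule
we get
\begin{equation}\label{E:binomial}
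T^ng=\prod_{j=0}^k(\Delta^jg)^{\binom{n}{j}}
\quad\text{whenever }\Delta^{k+1}g=1.
\end{equation}
A function is \emph{periodic} if it is fixed by some positive power of
the transformation.

\begin{lemma}\label{L:periodic}
Let $(Y,\mathcal{Y},\nu,S)$ be ergodic. If $q\in\mathcal{E}_k(S)$ and
$S^rq=q$, then $q^{r^k}$ is constant.
\end{lemma}
\begin{proof}
This is clear for $k=0$. For $k\geq 1$, the eigenfunction
$\Delta^{k-1}q$ is fixed by $S^r$, so its eigenvalue is an $r$-th root
of unity. Hence $\Delta^{k-1}(q^r)$ is $S$-invariant, and therefore
constant. Thus $q^r\in\mathcal{E}_{k-1}(S)$, and induction on $k$
finishes the proof.
\end{proof}

When $X$ is a factor of $Y$, we regard functions on $X$ as functions on
$Y$. Then $\E(\,\cdot\,|X)$ is the orthogonal projection of $L^2(\nu)$
onto $L^2(\mu)$.

\begin{proposition}\label{P:key}
Let $(X,\mathcal{X},\mu,T)$ be a totally ergodic factor of an ergodic
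system $(Y,\mathcal{Y},\nu,S)$. Let $k\geq 0$ and
$g\in\mathcal{E}_k(S)$, and suppose that $h=\E(g|X)$ is not the zero
function. Then $|h|$ is constant, $u=h/|h|$ belongs to
$\mathcal{E}_k(T)$, and $g\bar u$ is periodic.
\end{proposition}
\begin{proof}
We use induction on $k$. If $k=0$, then $g=h$ is constant. So let
$k\geq 1$.

{\bf First step.} We find $s\in\N$ such that $\Delta_sg$ is a function
on $X$. The function $g\bar h$ has integral $\norm{h}_2^2$, so the mean
ergodic theorem gives
$$
\lim_{N\to\infty}\frac{1}{N}\sum_{n=1}^N
\int\Delta_ng\cdot T^n\bar h\cdot h\,d\nu=\norm{h}_2^4>0.
$$
Since $T^n\bar h\cdot h$ is a function on $X$, there is $n\in\N$ with
$\E(\Delta_ng|X)\neq 0$. By the induction hypothesis,
$$
\Delta_ng=v\cdot q,\quad\text{where } v\in\mathcal{E}_{k-1}(T)
\text{ and } S^rq=q \text{ for some } r\in\N.
$$
As $q=\bar v\cdot\Delta_ng\in\mathcal{E}_{k-1}(S)$,
Lemma~\ref{L:periodic} shows that $q^m$ is constant for some $m\in\N$.
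Take $s=nrm$. By \eqref{E:cocycle} and $S^rq=q$,
$$
\Delta_sg=\prod_{j=0}^{rm-1}T^{jn}v\cdot\prod_{j=0}^{r-1}S^{jn}(q^m).
$$
The first product is a function on $X$, and the second is constant.

{\bf Second step.} Put $w=\Delta_sg$, so that $S^sg=wg$ and $|w|=1$.
Then $\bar w\cdot T^sh$ is a function on $X$, and
$$
\norm{g-\bar w\cdot T^sh}_2=\norm{S^sg-S^sh}_2=\norm{g-h}_2.
$$
But $h$ is the unique element of $L^2(\mu)$ nearest to $g$. Hence
$T^sh=wh$. Since $T^s$ is ergodic, $|h|$ is a nonzero constant, and
$u=h/|h|$ satisfies $\Delta_su=w=\Delta_sg$. Thus $g\bar u$ is fixed by
$S^s$. Finally,
$$
\Delta_s\Delta^ku=\Delta^k\Delta_su=\Delta^k\Delta_sg
=\Delta_s\Delta^kg=1.
$$
So $\Delta^ku$ is a $T^s$-invariant function on $X$. It is therefore
constant, which means that $u\in\mathcal{E}_k(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
{\bf First step.} We prove \eqref{E:upper} in the setting of
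Proposition~\ref{P:reduction}. On $Y=X\times\T^{k+1}$ define
\begin{gather*}
S(x,z_0,\ldots,z_k)=(Tx,\,z_0+z_1,\,\ldots,\,z_{k-1}+z_k,\,z_k),\\
g(x,z_0,\ldots,z_k)=e(z_0).
\end{gather*}
Then $\Delta^jg=e(z_j)$ for $0\leq j\leq k$, and $\Delta^{k+1}g=1$
everywhere. Each $P\in\R_k[t]$ can be written as
$P(t)=\sum_{j=0}^k a_j\binom{t}{j}$. If $z_P=(a_0,\ldots,a_k)\bmod 1$,
then \eqref{E:binomial} gives $g(S^n(x,z_P))=e(P(n))$ for all $n\geq 0$.

By the ergodic theorem and the separability of $C(X)$, almost every
point is generic for $\mu$. Fix such a point $x$, and let
$L=\limsup_{N\to\infty}A_Nf(x)$. Choose $N_i\to\infty$ and
$P_i\in\R_k[t]$ with
$$
\lim_{i\to\infty}
\Big|\frac{1}{N_i}\sum_{n=1}^{N_i}e(P_i(n))\cdot f(T^nx)\Big|=L.
$$
Let $\lambda$ be a weak$^*$ limit point of the probability measures
$$
\frac{1}{N_i}\sum_{n=1}^{N_i}\delta_{S^n(x,z_{P_i})}.
$$
Then $\lambda$ is $S$-invariant, its $X$-marginal is $\mu$ because $x$
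is generic, and $|\int fg\,d\lambda|=L$ because $fg$ is continuous.

The $X$-marginals of the ergodic components of $\lambda$ are
$T$-invariant and average to the ergodic measure $\mu$, so almost all of
them equal $\mu$. Hence there is an ergodic component $\nu$ with
$X$-marginal $\mu$ and $|\int fg\,d\nu|\geq L$. In the system $(Y,\nu,S)$
the invariant function $\Delta^kg$ is constant, so
$g\in\mathcal{E}_k(S)$. By Proposition~\ref{P:key}, $\E(g|X)=a\cdot u$
for some $a\in[0,1]$ and $u\in\mathcal{E}_k(T)$. Therefore
$$
L\leq\Big|\int fg\,d\nu\Big|=a\,\Big|\int fu\,d\mu\Big|\leq c(f).
$$

{\bf Second step.} We prove the lower bound, for the original system and
$f\in L^1(\mu)$. Let $u\in\mathcal{E}_k(T)$. By \eqref{E:binomial}, for
a.e. $x$ there is $P_x\in\R_k[t]$ with $u(T^nx)=e(P_x(n))$ for all
$n\geq 0$. The ergodic theorem for $fu$ gives
\begin{equation}\label{E:lower}
\lim_{N\to\infty}\frac{1}{N}\sum_{n=1}^N e(P_x(n))\cdot f(T^nx)
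=\int fu\,d\mu\quad\text{for a.e. }x\in X.
\end{equation}
Applying this to a sequence of functions $u$ for which
$|\int fu\,d\mu|$ tends to $c(f)$, we get
$\liminf_{N\to\infty}A_Nf\geq c(f)$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $\mathcal{E}_k(T)$ is closed under conjugation, $(i)$ says that
$c(f)=0$. Clearly $(iii)$ implies $(ii)$, and $(ii)$ implies $(i)$ by
\eqref{E:lower}.

Assume $(i)$. By Theorem~\ref{T:formula} and the ergodic theorem, almost
every $x$ satisfies
$$
A_Nf(x)\to 0\quad\text{and}\quad
\frac{1}{N}\sum_{n=1}^N|f(T^nx)|\to\norm{f}_1.
$$
Fix such an $x$. Given $\phi\in C(\T)$ and $\e>0$, choose a
trigonometric polynomial $\sum_m b_m e(mt)$ uniformly within $\e$ of
$\phi$. Since $mP\in\R_k[t]$ for all $m\in\Z$ and $P\in\R_k[t]$, the
supremum in $(iii)$ is at most
$$
A_Nf(x)\sum_m|b_m|+\frac{\e}{N}\sum_{n=1}^N|f(T^nx)|.
$$
This tends to $\e\norm{f}_1$ as $N\to\infty$. As $\e$ is arbitrary,
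$(iii)$ follows.
\end{proof}

\section{Two examples}
$(i)$ The periodic function in Proposition~\ref{P:key} cannot be
replaced by a constant. Let $X$ be any totally ergodic system, and let
$S(x,j)=(Tx,j+1)$ on $Y=X\times\Z_3$ with the product measure. Then $S$
is ergodic, and $g(x,j)=e(j^2/3)$ belongs to $\mathcal{E}_2(S)$. We have
$\E(g|X)=i/\sqrt{3}$, so $g$ is neither a function on $X$ nor orthogonal
to $L^2(\mu)$.

$(ii)$ Total ergodicity was used only in the second step of the proof of
Proposition~\ref{P:key}, and it cannot be dropped there. The following
example is modelled on the counterexample in \cite[Section 3]{F}. For
irrational $\alpha$, consider on $Y=\Z_2\times\T^2$, with Haar measure,
the maps
\begin{align*}
S(j,t_1,t_2)&=(j+1,\,t_1+\alpha,\,t_2+t_1),\\
\sigma(j,t_1,t_2)&=(j,\,t_1+1/2,\,t_2+j/2).
\end{align*}
The map $S$ is ergodic, because the skew shift on $\T^2$ is totally
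ergodic. The measure preserving involution $\sigma$ commutes with $S$,
so $X=Y/\sigma$ is an ergodic factor of $Y$. The function $g=e(t_2)$
belongs to $\mathcal{E}_2(S)$, but
$$
\E(g|X)=\frac{g+g\circ\sigma}{2}=g\cdot{\bf 1}_{\{j=0\}}
$$
does not have constant modulus.

\end{document}
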